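# An elementary proof of Ivanov's finite-index Frattini conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov conjectured that, in a finitely generated subgroup of a mapping class group, the intersection of the maximal subgroups of finite index is nilpotent. Detcherry and Kalfagianni recently proved this using quantum representations. We give a proof that replaces all the quantum topology by Fox derivatives and linear algebra. It does not need finite generation.

## 1. Introduction

Let $S=S_g$ be a closed oriented surface of genus $g\ge1$, and let $\pi=\pi_1(S)$. For a group $G$, let $\Phi_f(G)$ be the intersection of its maximal subgroups of finite index.

**Theorem 1.** *For every subgroup $G\le \mathrm{Mod}(S)$, the group $\Phi_f(G)$ is nilpotent.*

We deduce this from a statement about congruence quotients.

**Theorem 2.** *Let $N\le\mathrm{Mod}(S)$ have nilpotent image in $\mathrm{Out}(\pi/U)$ for every characteristic subgroup $U\le\pi$ of finite index. Then $N$ is solvable.*

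### Previous results

Platonov [Pl] proved that $\Phi_f(G)$ is nilpotent for finitely generated linear groups $G$. For finitely generated $G\le\mathrm{Mod}(S)$, Ivanov proved that the ordinary Frattini subgroup is nilpotent [I1], and posed the problem for $\Phi_f$ [I2]. Masbaum and Reid [MR] used quantum representations to settle it for normal subgroups, and for subgroups containing a finite-index subgroup of the Torelli group.

Detcherry and Kalfagianni [DK] proved Theorem 1 for all finitely generated $G$. To our knowledge theirs is the only previous proof. It is a short deduction from Detcherry's partial solution of the Andersen–Masbaum–Ueno conjecture [D], and it rests on three substantial inputs:

- the construction and unitarity of the $\mathrm{SO}(3)$ topological quantum field theories [BHMV];
- their integral structure and its behaviour on the Johnson kernel [GM];
- their asymptotic faithfulness [An, FWW].

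It also invokes Platonov's theorem, Johnson's work on the Torelli group, and the linearity of $\mathrm{Mod}(S_2)$.

### What is new

The proof below uses none of these results. It removes the finite generation hypothesis, and Theorem 2 shows that congruence quotients suffice to prove solvability.

The idea is to iterate a commutator $a$ on a loop and follow the iterates in an abelian cover of a fixed finite cover of $S$. If they stay in a bounded region, then $a$ has finite order (§3). If they do not, then in some family of finite representations of *fixed dimension* the Fox matrix of $a$ has eigenvalues of arbitrarily large prime order (§2). This is impossible for a commutator in a finite nilpotent matrix group (§4).

Following iterates in abelian covers by means of Fox matrices and nilpotent quotients is an idea of Hadari [H1, H2]. Lemma 3 is in the spirit of the specialization arguments for polycyclic group rings of P. Hall, Lichtman and Wehrfritz; see for example [Li]. The final passage from solvable to nilpotent follows the outline of [DK].

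### Standard facts used

Besides basic surface topology [FM] and the Fox calculus [Fo], we use the following. For (a)–(d), see [Ro, Chapters 5 and 15] and [Pa].

- **(a)** (Frattini) The Frattini subgroup of a finite group is nilpotent.
- **(b)** (Zassenhaus) A solvable subgroup of $\mathrm{GL}_d$ over any field has derived length bounded in terms of $d$ alone.
- **(c)** (Hirsch) A polycyclic group whose finite quotients are all nilpotent is nilpotent.
- **(d)** The group algebra of a finitely generated nilpotent group over a field is Noetherian (P. Hall). It has no zero divisors if the group is torsion-free.
- **(e)** Closed orientable surface groups are residually torsion-free nilpotent. Indeed, they are residually free [Ba].
- **(f)** (Birman–Lubotzky–McCarthy [BLM]) Solvable subgroups of $\mathrm{Mod}(S)$ are finitely generated and virtually abelian. For $g=1$ this holds because $\mathrm{SL}_2(\mathbb Z)$ is virtually free.

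As in [DK], fact (f) is needed only at the very end.

## 2. Degree growth produces eigenvalues

Let $k$ be the algebraic closure of $\mathbb F_2$. Every finitely generated subgroup of $\mathrm{GL}_r(k)$ is finite, and every element of $k^\times$ has odd order. Matrices act on the left of column vectors. A representation is applied entrywise to a matrix over a group algebra, giving a block matrix.

**Lemma 3.** *Let $\Lambda$ be a finitely generated nilpotent group, and let $B:(k\Lambda)^m\to(k\Lambda)^n$ be an injective matrix. Then $\rho(B)$ is injective for some representation $\rho:\Lambda\to\mathrm{GL}_r(k)$ with $r\ge1$.*

*Proof.* We assume only that $B:R^m\to R^n$ is injective for some nonzero direct factor $R$ of the ring $k\Lambda$, and we induct on the Hirsch length of $\Lambda$. If $\Lambda$ is finite, let $\rho$ be its action on $R$.

Otherwise $\Lambda$ has a central element $y$ of infinite order. The eigenspaces of $y$ on the Noetherian right module $R^n/BR^m$ are submodules whose sum is direct. So $y$ has only finitely many eigenvalues there. Choose $\eta\in k^\times$ that is not one of them, and put $R'=R/(y-\eta)R$.

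As a summand of $k\Lambda$, the module $R$ is free over the principal ideal domain $k[y^{\pm1}]$. Hence $y-\eta$ is not a zero divisor in $R$, and $R'\neq0$. If $Bu=(y-\eta)u'$, the choice of $\eta$ gives $u'=Bu''$ for some $u''$, and then $u=(y-\eta)u''$. So $B$ is injective over $R'$.

Let $q$ be the order of $\eta$. Since $q$ is odd, the polynomial $y^q-1$ has simple roots. Thus $R'$ is a direct factor of $k\Lambda/(y^q-1)=k[\Lambda/\langle y^q\rangle]$, and the induction hypothesis applies. ∎

Let $\phi:\Gamma\to\mathbb Z$ be a group homomorphism. The *degree* of an element, vector or matrix over $k\Gamma$ is the largest value of $\phi$ on the group elements occurring in it, with $\deg 0=-\infty$. For a representation $\rho$ of $\Gamma$, put
$$\rho_z(\gamma)=z^{\phi(\gamma)}\rho(\gamma),$$
where $z$ is an indeterminate or an element of $k^\times$.

**Proposition 4.** *Let $\Gamma$ be finitely generated and residually torsion-free nilpotent. Let $A\in M_d(k\Gamma)$ satisfy $\sup_{n\ge0}\deg A^n=+\infty$. Then there is a representation $\rho:\Gamma\to\mathrm{GL}_r(k)$ with nilpotent image such that all but finitely many $\lambda\in k$ occur as an eigenvalue of $\rho_\zeta(A)$ for some $\zeta\in k^\times$.*

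*Proof.* Choose a standard basis vector $v$ and an integer $n\ge 0$ with
$$\deg A^nv>\max_{0\le i<d}\deg A^iv. \tag{1}$$
Choose a torsion-free nilpotent quotient $\Lambda$ of $\Gamma$ through which $\phi$ factors, and in which the group elements occurring in $A^nv$ remain distinct. Then (1) still holds over $k\Lambda$, and from now on we work over this domain.

By Lemma 3 there is no injective matrix $(k\Lambda)^{d+1}\to(k\Lambda)^d$. So for some $1\le m\le d$, the matrix $B=(v,Av,\dots,A^{m-1}v)$ is injective and there is a relation
$$\sum_{i=0}^m A^iv\,c_i=0,\qquad c_i\in k\Lambda,\quad c_m\ne0. \tag{2}$$
Let $e=\max_i\deg c_i$. We claim that $\deg c_m<e$. Otherwise, multiply (2) by $A^j$. Since degrees add under multiplication in $k\Lambda$, we get
$$\deg A^{j+m}v\le\max_{0\le i<m}\deg A^{j+i}v\qquad\text{for all }j\ge0,$$
which contradicts (1).

Let $c_i'$ be the sum of the terms of degree $e$ in $c_i$, and let $c'$ be the last nonzero $c_i'$. Apply Lemma 3 to the block matrix $\mathrm{diag}(B,c_m,c')$. We obtain $\rho:\Lambda\to\mathrm{GL}_r(k)$ with $\rho(B)$ injective and with $\rho(c_m)$ and $\rho(c')$ invertible.

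Over the field $k(z)$, the matrix $\rho_z(B)$ is injective and $\rho_z(c_m)$ is invertible, because this is so at $z=1$. By (2), $\rho_z(A)$ preserves the image of $\rho_z(B)$ and acts on it by a block companion matrix. That matrix has characteristic polynomial
$$f(s)=\frac{\det\big(\sum_i s^i\rho_z(c_i)\big)}{\det\rho_z(c_m)}.$$
In the numerator, the coefficient of $z^{er}$ is $\det\big(\sum_i s^i\rho(c_i')\big)$. This is nonzero because $\rho(c')$ is invertible. The denominator involves only powers of $z$ below $z^{er}$. Hence $f\notin k[s]$.

The monic polynomial $f$ divides $\chi(s,z)=\det(s-\rho_z(A))$, and $k$ is algebraically closed. So $\chi\notin k[s]$ as well. Write $\chi=\sum_j\chi_j(s)z^j$. Then $\chi_j\ne0$ for some $j\ne0$, and $\chi_0\neq0$ because $\chi$ is monic in $s$. Whenever $\chi_0(\lambda)\chi_j(\lambda)\ne0$, the Laurent polynomial $\chi(\lambda,z)$ has at least two terms, so it has a root $\zeta\in k^\times$. ∎

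## 3. A criterion for finite order

In this section and the next, $g\ge2$. Fix a hyperbolic structure $S=\mathbb H^2/\pi$, and define the characteristic subgroups
$$P=\ker\big(\pi\to H_1(S;\mathbb Z/2)\big),\qquad K=[P,P].$$
The group $K$ has infinite index in $\pi$, so it is free.

We use $P$ rather than $\pi$ so that *$K$ contains no nontrivial power of an essential simple closed curve $\delta$.* This is clear if $\delta$ is nonseparating. If $\delta$ separates, take a double cover of $S$ that is connected over each side of $\delta$. The lifts of $\delta$ are nonseparating, so they have infinite order in the homology of this cover. But the fundamental group of the cover contains $P$, so $K$ dies in its homology.

**Lemma 5.** *Let $a\in\mathrm{Aut}(\pi)$ represent a mapping class. Suppose that for each $x\in K$, the set $\{a^n(x):n\ge0\}$ lies in a finitely generated subgroup of $K$. Then the mapping class has finite order.*

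*Proof.* Since $K$ is a nontrivial normal subgroup of $\pi$, the endpoints of the axes of its elements are dense in $\partial\mathbb H^2$. Choose a finite set $X\subset K\setminus\{1\}$ such that the interior of the convex hull of its axes contains a compact fundamental domain for $\pi$.

By hypothesis, $E=\bigcup_{n\ge0}a^n(X)$ lies in a finitely generated free factor $M$ of $K$. Take $M$ of least rank. Then $a^{-1}(M)$ is another such free factor. By the Kurosh subgroup theorem, $M\cap a^{-1}(M)$ is a free factor of both. It contains $E$, so by minimality it equals both. Thus $a(M)=M$.

Let $C\subset\mathbb H^2$ be the convex hull of the limit set of $M$. Then $C/M$ is a compact surface with geodesic boundary, and the interior of $C$ maps onto $S$. The boundary lines of $C$ project to a finite system $\beta$ of closed geodesics in $S$. The homeomorphism of $\partial\mathbb H^2$ induced by $a$ preserves the limit set of $M$, and so permutes its complementary intervals. Hence the mapping class permutes the geodesics of $\beta$.

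Every simple closed geodesic $\delta$ crosses $\beta$. Otherwise a lift of $\delta$ meeting the interior of $C$ would stay in $C$. It would then close up in the compact surface $C/M$, putting a power of $\delta$ in $K$.

So $\beta$ fills $S$, and a mapping class preserving a filling system has finite order. Indeed, it preserves intersection numbers with $\beta$, and only finitely many simple closed geodesics have a given intersection number with $\beta$. Thus every simple closed curve has finite orbit, and the Alexander method [FM, §2.3] applies. ∎

## 4. The main step

Let $N$ satisfy the hypothesis of Theorem 2. Let $\widetilde N$ be its preimage in $\mathrm{Aut}(\pi)$, and let $I$ be the kernel of the action of $\widetilde N$ on $H_1(P;\mathbb Z)\cong\mathbb Z^d$. Since $H_1(P;\mathbb Q)$ maps onto $H_1(\pi;\mathbb Q)$, the group $I$ also acts trivially on $H_1(\pi;\mathbb Z)$, and hence on $\pi/P$.

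**Proposition 6.** *The image of $I$ in $N$ is abelian.*

*Proof.* Take two elements of $I$. Let $T$ be the group they generate, and let $a$ be their commutator. The Torelli group is torsion-free [FM, Theorem 6.12], so it suffices to check that $a$ satisfies the hypothesis of Lemma 5.

The finitely generated group $\Gamma=P\rtimes T$ is residually torsion-free nilpotent, by the following standard argument. Let $P_c$ be the largest torsion-free nilpotent quotient of $P$ of class at most $c$, and let $T_c$ be the image of $T$ in $\mathrm{Aut}(P_c)$. The group $T_c$ acts trivially on the lower central factors of $P_c$. So it acts faithfully by unitriangular matrices on the Mal'cev Lie algebra, and $P_c\rtimes T_c$ is torsion-free nilpotent. Also $T$ acts faithfully on $P$, because square roots in $\pi$ are unique. By (e), the quotients $P_c\rtimes T_c$ separate the elements of $\Gamma$.

**Step 1: nilpotent actions on cohomology.** *Let $V$ be a finite-dimensional $k\Gamma$-module on which $\Gamma$ acts through a nilpotent group. Then $T$ acts on $V\oplus H^1(P,V)$ through a finite nilpotent group.*

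Recall that $\Gamma$ acts on cocycles by $(\gamma u)(x)=\gamma\,u(\gamma^{-1}x\gamma)$, and that $P$ acts trivially on cohomology. Finiteness is automatic over $k$.

The squares of the elements of $\ker(P\to\mathrm{GL}(V))$ generate a finite-index subgroup of $\pi$. Choose inside it a finite-index characteristic subgroup $U$ of $\pi$. Since $k$ has characteristic two, every cocycle $P\to V$ factors through $P/U$.

Write $\gamma_j$ for the terms of the lower central series. By the hypothesis on $N$, some $\gamma_nT$ acts on $\pi/U$ by inner automorphisms. If $b$ acts as conjugation by $x\in\pi$ and $t\in T$, then $tbt^{-1}b^{-1}$ acts as conjugation by $t(x)x^{-1}$. This element lies in $P$, and it is the commutator of $t$ and $x$ in $\Gamma$ when $x\in P$. By induction on $j\ge1$, each $b\in\gamma_{n+j}T$ acts on $\pi/U$ as conjugation by some $x\in P\cap\gamma_j\Gamma$.

For large $j$, both $b$ and $x$ act trivially on $V$. They then act in the same way on cocycles, so $b$ acts trivially on $H^1(P,V)$ too. This proves Step 1.

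**Step 2: the Fox matrix.** Present the surface group $P$ as $F/\langle\!\langle w\rangle\!\rangle$, where $F$ is free on $x_1,\dots,x_d$ and $w=[x_1,x_2]\cdots[x_{d-1},x_d]$. The automorphism $a|_P$ is induced by a homeomorphism fixing a disc pointwise. So it lifts to an automorphism $\tilde a$ of $F$ with $\tilde a(w)=w$.

For a $k\Gamma$-module $V$, identify the space of cocycles $Z^1(F,V)$ with $V^d$ by evaluating on the generators. With Fox derivatives taken in $kP$, each cocycle satisfies $u(x)=\sum_j(\partial x/\partial x_j)\,u(x_j)$. So the operator $u\mapsto a^{-1}(u\circ\tilde a)$ is given by a matrix $A\in M_d(k\Gamma)$ independent of $V$, and
$$A^n=\Big(a^{-n}\,\frac{\partial\,\tilde a^n(x_i)}{\partial x_j}\Big)_{i,j}\qquad(n\ge0). \tag{3}$$

This operator preserves the filtration $B^1(P,V)\subset Z^1(P,V)\subset Z^1(F,V)$. The three successive quotients are:

- the coboundaries, a quotient of $V$;
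- the cohomology $H^1(P,V)$;
- a subspace of $V$, embedded by $u\mapsto u(w)$.

On each of them the operator acts as $a^{-1}$. So *for finite-dimensional $V$, every eigenvalue of $A$ on $V^d$ is an eigenvalue of $a^{-1}$ on $V\oplus H^1(P,V)$.*

**Step 3: bounded degree.** *For every homomorphism $\phi:\Gamma\to\mathbb Z$, the degrees of the powers $A^n$, $n\ge 0$, are bounded above.*

Suppose not, and take $\rho$ of dimension $r$ as in Proposition 4. The field $k$ has elements of every odd prime order. So there are a prime $\ell>(d+1)r$ and a $\zeta\in k^\times$ such that $\rho_\zeta(A)$ has an eigenvalue of order $\ell$.

Let $V$ be the module given by $\rho_\zeta$, whose image is nilpotent. Put $W=V\oplus H^1(P,V)$, so that $\dim W\le(d+1)r<\ell$. By Step 2, the order of $a$ on $W$ is divisible by $\ell$.

By Step 1, the image of $T$ in $\mathrm{GL}(W)$ is the direct product of its Sylow subgroups. Its Sylow $\ell$-subgroup is abelian: under that subgroup, $W$ is a sum of irreducible modules whose dimensions are powers of $\ell$, hence equal to $1$. So the commutator $a$ has order prime to $\ell$ on $W$, a contradiction.

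**Step 4: conclusion.** Extend the abelianization map of $P$ to a homomorphism $h:\Gamma\to\mathbb Z^d$ with $h(T)=0$. Apply Step 3 to the coordinates of $h$ and to their negatives. By (3), $h$ is bounded, uniformly in $n$, on the group elements occurring in the derivatives $\partial\tilde a^n(x_i)/\partial x_j$.

The word $\tilde a^n(x_i)$ spells a path from $1$ to $a^n(x_i)$ in the Cayley graph of $P$. An element $p$ occurs in its $j$-th derivative exactly when this path crosses the edge from $p$ to $px_j$ an odd number of times. By parity, the edges crossed an odd number of times contain a path from $1$ to $a^n(x_i)$. So $a^n(x_i)$ is represented by a word on whose prefixes $h$ is bounded independently of $n$.

By concatenation, the same holds for $a^n(x)$ for any fixed $x\in P$. If $x\in K$, these words spell loops at $0$ in one fixed finite subgraph of the Cayley graph of $\mathbb Z^d$. The loops at $0$ in that subgraph represent a finitely generated subgroup of $K$, and it contains every $a^n(x)$. This is the hypothesis of Lemma 5. ∎

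## 5. Proofs of the theorems

*Proof of Theorem 2.* By (b), a subgroup of $\mathrm{GL}_d(\mathbb Z)$ that is solvable modulo every prime is solvable. This settles the case $g=1$.

Let $g\ge2$, and let $p$ be a prime. Inner automorphisms of $\pi$ act on $H_1(P;\mathbb F_p)$ through the abelian group $\pi/P$. The hypothesis for $U=[P,P]P^p$ therefore shows that $\widetilde N$ acts on $H_1(P;\mathbb F_p)$ through an abelian-by-nilpotent group. Hence $\widetilde N/I\le\mathrm{GL}_d(\mathbb Z)$ is solvable. By Proposition 6, $N$ is solvable. ∎

*Proof of Theorem 1.* Let $N=\Phi_f(G)$. A maximal subgroup of a finite quotient of $G$ pulls back to a maximal subgroup of finite index. So (a) gives:

$$\text{the image of } N \text{ in every finite quotient of } G \text{ is nilpotent.} \tag{4}$$

By Theorem 2, $N$ is solvable. By (f), it is polycyclic.

Let $N_0$ be a characteristic subgroup of finite index in $N$. Apply (4) to the conjugation action $G\to\mathrm{Aut}(N/N_0)$. It shows that $N/N_0$ is nilpotent modulo its centre, and hence nilpotent. Every finite quotient of $N$ is a quotient of some such $N/N_0$. So $N$ is nilpotent by (c). ∎

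**Remark.** The same proof applies to any group $G$ with a finite-index normal subgroup $G_0$ that embeds in $\mathrm{Mod}(S)$. Every finite-index subgroup of $G_0$ contains a finite-index normal subgroup of $G$. So by (4), $N\cap G_0$ satisfies the hypothesis of Theorem 2, and $N/(N\cap G_0)$ is finite nilpotent. Thus $N$ is polycyclic, and the last paragraph is unchanged. This includes the two extensions noted in [DK], to surfaces with boundary and to orientation-reversing mapping classes.

## References

[An] J. E. Andersen, *Asymptotic faithfulness of the quantum SU(n) representations of the mapping class groups*, Ann. of Math. 163 (2006), 347–368.

[Ba] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962), 423–438.

[BHMV] C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995), 883–927.

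[BLM] J. Birman, A. Lubotzky and J. McCarthy, *Abelian and solvable subgroups of the mapping class groups*, Duke Math. J. 50 (1983), 1107–1120.

[D] R. Detcherry, *The Andersen–Masbaum–Ueno conjecture for the derived subgroup of the Johnson kernel*, arXiv:2603.29397.

[DK] R. Detcherry and E. Kalfagianni, *Ivanov's finite-index Frattini conjecture for subgroups of mapping class groups*, arXiv:2610.01734.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Fo] R. H. Fox, *Free differential calculus I*, Ann. of Math. 57 (1953), 547–560.

[FWW] M. Freedman, K. Walker and Z. Wang, *Quantum SU(2) faithfully detects mapping class groups modulo center*, Geom. Topol. 6 (2002), 523–539.

[GM] P. Gilmer and G. Masbaum, *Integral lattices in TQFT*, Ann. Sci. École Norm. Sup. 40 (2007), 815–844.

[H1] A. Hadari, *Homological shadows of attracting laminations*, arXiv:1305.1613.

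[H2] A. Hadari, *Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers*, arXiv:1712.01416.

[I1] N. V. Ivanov, *Subgroups of Teichmüller Modular Groups*, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

[I2] N. V. Ivanov, *Fifteen problems about the mapping class groups*, Proc. Sympos. Pure Math. 74 (2006), 71–80.

[Li] A. I. Lichtman, *On linear groups over a field of fractions of a polycyclic group ring*, Israel J. Math. 42 (1982), 318–326.

[MR] G. Masbaum and A. W. Reid, *Frattini and related subgroups of mapping class groups*, Tr. Mat. Inst. Steklova 292 (2016), 149–158.

[Pa] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.

[Pl] V. P. Platonov, *Frattini subgroup of linear groups and finitary approximability*, Dokl. Akad. Nauk SSSR 171 (1966), 798–801.

[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.
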